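\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
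\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title{Minimal silting modules beyond hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
Angeleri H\"ugel and Cao determined the minimal tilting and cotilting modules over tame hereditary algebras. We treat arbitrary algebras. Over a left artinian ring, minimal cosilting modules correspond bijectively to the wide subcategories of finitely generated modules which satisfy a lifting condition. For cotilting modules, left noetherian suffices, and over an artin algebra the condition says that the adic modules of the wide subcategory have projective dimension at most one. We also characterize the minimal silting modules over any finite dimensional algebra. Their torsion pairs are always widely generated, but minimality of a silting module is not a Morita invariant. Finally, minimal cosilting modules over a commutative ring extend to minimal cosilting modules over every algebra over that ring.

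\smallskip
\noindent{\bf Keywords.} Minimal silting modules. Minimal cosilting modules. Ring epimorphisms. Wide subcategories. Adic modules.}

\section{Introduction}

A ring epimorphism $\lambda:R\to S$ with suitable homological properties produces a silting module $S\oplus\Coker\lambda$ and a cosilting module $S^+\oplus\Ker\lambda^+$. When $R$ is hereditary, the modules obtained in this way are the \emph{minimal} ones, and they are parametrized by universal localizations \cite{AMV2,AH}. For other rings the word has two different meanings. A cosilting module is minimal when it comes from a ring epimorphism \cite{AH}, whereas a silting module $T$ is minimal when $R$ has a minimal left approximation by $\Add T$, in a derived sense \cite{AMV4}.

Angeleri H\"ugel and Cao \cite[Theorems 3.14 and 3.16]{AC} decided which large modules are minimal over a tame hereditary algebra. In particular, a large cotilting module is minimal precisely when it has an adic summand. Their proof rests on the classification of all large tilting modules over these algebras. The closest later work that we know is by Angeleri H\"ugel and Sentieri \cite{AS}, who study the wide subcategory $\alpha(\bt)$ attached to the torsion class $\bt$ of a cosilting module. Over an artin algebra they show that $\alpha(\bt)\neq0$ if the cosilting module is minimal and $\bt\ne0$ \cite[Proposition 5.7]{AS}. Tilting modules coming from ring epimorphisms were characterized by their approximation sequences in \cite{ASa}, and the commutative case is studied in \cite{AMSTV,BL}. The purpose of this paper is to settle both minimality questions for all finite dimensional algebras, with no restriction on representation type or global dimension.

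In Section 3 we classify minimal cosilting modules in terms of finitely generated modules. Over a left artinian ring they correspond bijectively to the wide subcategories $\cW$ of $R\lmod$ with a \emph{lifting property} (Theorem~\ref{thm:cosilt}). The same theorem covers cotilting modules over left noetherian rings, and the case of a cosilting module over such a ring reduces to this one. Over an artin algebra, a cotilting module is minimal if and only if its torsion class is generated by a wide subcategory whose adic modules have projective dimension at most one. If it is also large, then up to equivalence it has an infinitely generated summand which is the Auslander-Reiten translate of an adic module (Theorem~\ref{thm:adic}). In contrast with the hereditary case, the ring epimorphism need not be a universal localization (Example~\ref{ex:nonuniv}).

Section 4 deals with minimal silting modules over a finite dimensional algebra. The main step is to prove that $\alpha(\bt)$ then generates $\bt$. Together with a condition which prescribes a direct summand, this characterizes minimality (Theorem~\ref{thm:silt}). It follows that an algebra is $\tau$-tilting finite if and only if all its silting modules are minimal. One would like a criterion which refers only to the torsion pair in the abelian category of finite dimensional modules, as for cosilting modules. Our second condition is not of this kind, and no such criterion exists: over a gentle algebra with four simple modules there is a minimal tilting module which ceases to be minimal under a Morita equivalence (Example~\ref{ex:morita}). Altogether, for a silting module over a finite dimensional algebra we obtain the implications
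\[
\begin{array}{c}
\text{arises from a universal localization}\ \Rightarrow\ \text{arises from a ring epimorphism}\\
\Rightarrow\ \text{minimal}\ \Rightarrow\ \text{widely generated torsion pair},
\end{array}
\]
and none of them can be reversed, even for tilting modules.

The second topic of \cite{AC} is the ascent of minimal cosilting modules along ring epimorphisms of commutative rings. It is proved there under hypotheses such as noetherianity and flatness \cite[Corollaries 4.11 and 4.12]{AC}. We show that it holds for every commutative ring and every algebra over it (Theorem~\ref{thm:ascent}).

Section 2 collects the background and two reformulations of minimality. Sections 3 and 4 contain the classification results and the examples, and ascent is treated in Section 5.

\section{Preliminaries}

\subsection{Notation}
Let $R$ be a ring. Cosilting modules will be left modules and silting modules right modules. We write $R\lmod$ for the finitely presented left modules and $(-)^+$ for the character dual. Over an artin algebra we use the standard duality $D$ instead. For a class $\cC$ of modules, $\cC^{\perp_0}$ and $\cC^{\perp_1}$ consist of the modules $X$ with $\Hom(\cC,X)=0$ and $\Ext^1(\cC,X)=0$, respectively, and $\cC^\perp$ is their intersection. The class ${}^{\perp_0}\cC$ is defined dually. A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. Morphisms of complexes are taken in the derived category, unless we speak of chain maps.

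\subsection{Ring epimorphisms}
Restriction of scalars identifies the epiclasses of ring epimorphisms $\lambda:R\to S$ with the \emph{bireflective} subcategories, that is, those closed under kernels, cokernels, products and coproducts \cite[Theorem 2.3]{AC}. We set
\[
\cF_\lambda=\Cogen S^+=\{M\mid M\to S\otimes_RM\text{ is injective}\}.
\]
This is the class of all $R$-submodules of left $S$-modules.

\subsection{Silting theory}
For a map $\sigma$ between projective right modules, let $\cD_\sigma$ be the class of all $X$ such that $\Hom(\sigma,X)$ is surjective. A presentation $\sigma$ of $T$ is \emph{presilting} if $\Gen T\subseteq\cD_\sigma$, and $T$ is \emph{silting} with respect to $\sigma$ if equality holds \cite{AMV1}. The class $\cC_\omega$, \emph{precosilting} copresentations $\omega$, and \emph{cosilting} modules are defined dually. Modules are \emph{equivalent} if they have the same silting or cosilting class, and \emph{large} if they are not equivalent to a finitely presented one. We need the following results.
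\begin{itemize}
\item The cosilting classes are the torsion-free classes closed under direct limits \cite[Corollary 3.9]{A}. The cotilting classes are those which contain $R$.
\item The silting classes are the classes $\cD_\Sigma=\bigcap_{\pi\in\Sigma}\cD_\pi$, where $\Sigma$ is a set of maps between finitely generated projectives \cite[Theorem 6.3]{MS2}.
\item If $T$ is silting with respect to $\sigma$, then $T^+$ is cosilting with respect to $\sigma^+$. Over a left noetherian ring this gives a bijection on equivalence classes \cite[Corollary 3.6]{AH1}, \cite[Theorem 3.11]{AH}.
\item If $N$ has a presilting presentation and $f:R\to N'$ is a left $\Add N$-approximation, then $N'\oplus\Coker f$ is a silting module \cite[Proposition 1.3]{AMV4}.
\end{itemize}
A silting module $T$ with respect to $\sigma$ gives rise to a triangle
\begin{equation}\label{eq:tri}
R\xrightarrow{\phi}\sigma_0\xrightarrow{p}\sigma_1\xrightarrow{\delta}R[1]
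\end{equation}
with $\sigma_0,\sigma_1\in\Add\sigma$. Here $\phi$ is a left and $\delta$ a right $\Add\sigma$-approximation. One calls $T$ \emph{minimal} if $\phi$ can be chosen left minimal \cite{AMV4}. Note that $\phi$ is left minimal if and only if $1-up$ is invertible for all $u:\sigma_1\to\sigma_0$. This means that all $1-pu$ are invertible, that is, $\delta$ is right minimal. We say that $T$ \emph{arises from} a ring epimorphism $\lambda:R\to S$ if $S\oplus\Coker\lambda$ is a silting module equivalent to $T$. Over an artin algebra, $T$ is then minimal and determines the epiclass of $\lambda$ \cite[Proposition 2.8]{AC}.

By \cite[Theorem 4.17]{AH}, the assignment $\lambda\mapsto S^+\oplus\Ker\lambda^+$ is a bijection between the epiclasses of ring epimorphisms for which $S^+$ has a precosilting copresentation and the equivalence classes of \emph{minimal cosilting} modules. We use this in the following form.

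\begin{lem}\label{lem:basic}
A cosilting module $C$ is minimal if and only if $\Cogen C=\cF_\lambda$ for some ring epimorphism $\lambda:R\to S$. In that case every monomorphism $S^+\to F$ with $F\in\cF_\lambda$ splits, and $\Tor_1^R(S,F)=0$ for all $F\in\cF_\lambda$.
\end{lem}
\begin{proof}
The condition is necessary, as $\Ker\lambda^+\subseteq S^+$. Assume that it holds, so $\cF_\lambda$ is closed under extensions. A monomorphism $S^+\to F$ followed by an embedding of $F$ in an $S$-module is $S$-linear, and it splits because $S^+$ is injective over $S$. Hence $\Tor^R_1(S,F)^+\cong\Ext^1_R(F,S^+)=0$ for $F\in\cF_\lambda$.

Let $\omega:I^0\to I^1$ be a minimal injective copresentation of $S^+$, and let $f:F\to I^1$ with $F\in\cF_\lambda$. Put $F'=f^{-1}(\Img\omega)$. Since $\Ext^1(F',S^+)=0$ and $I^0$ is injective, there is $g:F\to I^0$ such that $f-\omega g$ vanishes on $F'$. The image of $f-\omega g$ then meets the essential submodule $\Img\omega$ trivially, so $f=\omega g$. Thus $\omega$ is precosilting.
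\end{proof}

\begin{lem}\label{lem:dual}
Over an artin algebra $\Lambda$, a silting module $T$ arises from a ring epimorphism $\lambda:\Lambda\to S$ if and only if $\Cogen DT=\cF_\lambda$. If moreover $\lambda$ is injective, then $S\oplus S/\Lambda$ is a tilting module.
\end{lem}
\begin{proof}
The only-if part is clear. Conversely, take a minimal projective presentation $\sigma$ of $S_\Lambda$. Then $D\sigma$ is a minimal injective copresentation of $DS$, so $S\in\cC_{D\sigma}$ by the previous proof. This says that $\sigma\otimes_\Lambda S$ is injective. Its cokernel $S\otimes_\Lambda S\cong S$ is projective over $S$, so it is a split monomorphism. Hence $\cD_\sigma$ contains all right $S$-modules, and $\sigma$ is presilting. Therefore $S\oplus\Coker\lambda$ is silting. Its dual is equivalent to $DT$, so it is equivalent to $T$. If $\lambda$ is injective, then so is $\sigma$, and the last claim follows.
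\end{proof}

\subsection{Torsion pairs}\label{sec:tors}
Let $R$ be left noetherian and let $(\cT,\cF)$ be the torsion pair of a cosilting module. By \cite[4.4]{CB} it is determined by the torsion class $\bt=\cT\cap R\lmod$. Namely $\cF=\bt^{\perp_0}$, and the modules in $\cT$ are the directed unions of modules in $\bt$. Every torsion class in $R\lmod$ occurs in this way. The subcategory
\[
\alpha(\bt)=\{M\in\bt\mid \Ker g\in\bt\text{ for all }g:M'\to M\text{ with }M'\in\bt\}
\]
is wide, and it contains the torsion submodules of its objects \cite{IT}. If $\cW\subseteq R\lmod$ is wide, the torsion class generated by $\cW$ consists of the modules with a finite filtration by quotients of modules in $\cW$, and applying $\alpha$ to it returns $\cW$; see \cite{MS1} and \cite[Sections 2 and 3]{AS}. Such torsion classes are called \emph{widely generated}.

\section{Minimal cosilting modules over noetherian rings}

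In this section $R$ is left noetherian.

\subsection{The lifting property}

\begin{defn}
A wide subcategory $\cW$ of $R\lmod$ has the \emph{lifting property} if the following holds. Given an epimorphism $q:F\to F'$ between finitely generated modules in $\cW^{\perp_0}$ and a class $\xi\in\Ext^1(W,F')$ with $W\in\cW$, there is an epimorphism $g:W'\to W$ in $\cW$ such that $g^*\xi\in q_*\Ext^1(W',F)$.
\end{defn}

The first lemma is a variant of the usual construction of reflections into a perpendicular category, cf.~\cite{GL}. It needs no bound on projective dimensions.

\begin{lem}\label{lem:hull}
If $\cW\subseteq R\lmod$ is wide, then every $F\in\cW^{\perp_0}$ embeds in a module from $\cW^\perp$.
\end{lem}
\begin{proof}
Put $\cF=\cW^{\perp_0}$. We first claim that for any inclusion $E\subseteq E'$ with $E\in\cF$ and $E'/E\in\cW$, there is a submodule $U\subseteq E'$ in $\cW$ with $U\cap E=0$ and $E'/U\in\cF$.

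Any submodule $U\subseteq E'$ in $\cW$ satisfies $U\cap E=\Ker(U\to E'/E)\in\cW\cap\cF=0$. As $E'/E$ is noetherian, we can choose $U$ maximal. Let $h:W\to E'/U$ with $W\in\cW$. The kernel of the composite $W\to E'/(E+U)$ lies in $\cW$, and $h$ maps it into $E$, hence to zero. So $\Img h\in\cW$, and the maximality of $U$ gives $h=0$. This proves the claim.

Now consider all monomorphisms $F\to E$ with $E\in\cF$ and $E/F\in\cW$, up to isomorphism. Since $\Hom(\cW,\cF)=0$, there is at most one map under $F$ between any two of them. They form a directed system, as one sees by applying the claim to a pushout. The direct limit $X$ lies in $\cF$ and contains $F$. A class in $\Ext^1(W,X)$ with $W\in\cW$ comes from an extension $0\to E\to E'\to W\to 0$ with $E$ in the system. With $U$ as in the claim, $E'/U$ belongs to the system, and the class vanishes in $\Ext^1(W,E'/U)$. Thus $X\in\cW^\perp$.
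\end{proof}

\begin{prop}\label{prop:biref}
If $\cW$ has the lifting property, then $\cW^\perp$ is bireflective.
\end{prop}
\begin{proof}
Closure under products and coproducts is clear. We show that any quotient $Y\in\cW^{\perp_0}$ of a module $X\in\cW^\perp$ lies in $\cW^\perp$. A class $\xi\in\Ext^1(W,Y)$ with $W\in\cW$ comes from a finitely generated submodule of $Y$, which is the image of a finitely generated submodule of $X$. So there is an epimorphism $g:W'\to W$ in $\cW$ such that $g^*\xi$ comes from $\Ext^1(W',X)=0$. Since $\Hom(\Ker g,Y)=0$, the map $g^*$ is injective, and $\xi=0$.

In particular, the image of a morphism in $\cW^\perp$ lies in $\cW^\perp$. The long exact sequences now show that the kernel lies in $\cW^\perp$ and the cokernel in $\cW^{\perp_0}$. By the first paragraph, the cokernel lies in $\cW^\perp$ too.
\end{proof}

\subsection{The wide subcategory of a minimal cosilting module}

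Let $\cF=\cF_\lambda$ be the class of a minimal cosilting module, with $\lambda:R\to S$. Its torsion class is $\cT=\{M\mid S\otimes_RM=0\}$. We put
\[
\cV=\{M\in\cT\mid \Tor_1^R(S,M')=0\text{ for all }M'\subseteq M\},\qquad \cW=\cV\cap R\lmod,
\]
and $L_F=(S\otimes_RF)/F$ for $F\in\cF$.

\begin{lem}\label{lem:V}
\begin{enumerate}
\item[(1)] $\cV$ and $\cW$ are wide, and each module in $\cV$ is the directed union of its submodules in $\cW$.
\item[(2)] For $F\in\cF$ we have $L_F\in\cV$, and $\Hom(W,L_F)\cong\Ext^1(W,F)$ naturally in $W\in\cW$ and $F$.
\item[(3)] If $M\in\cT$ is a quotient of a module in $\cF$, then it is a quotient of a module in $\cV$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The Tor condition passes to submodules and extensions. So $\cV$ is closed under extensions, and the image $Y$ of a morphism $M\to N$ in $\cV$ lies in $\cV$. The kernel is in $\cT$ because $\Tor_1(S,Y)=0$. For $Y\subseteq N'\subseteq N$, the exact sequence $\Tor_1(S,N')\to\Tor_1(S,N'/Y)\to S\otimes Y$ shows that the cokernel is in $\cV$. The last assertion follows from Section~\ref{sec:tors}.

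(2) Clearly $L_F\in\cT$. If $F\subseteq E\subseteq S\otimes F$, then $\Tor_1(S,E)=0$ by Lemma~\ref{lem:basic}. Moreover $S\otimes F\to S\otimes E$ is injective, because $S\otimes F\to S\otimes S\otimes F$ is bijective. Hence $\Tor_1(S,E/F)=0$, and $L_F\in\cV$.

Any $S$-module $X$ embeds in a product of copies of $S^+$, with an $S$-module as cokernel. As $\Ext^1(W,S^+)\cong\Tor_1(S,W)^+=0$, it follows that $X\in\cW^\perp$. Taking $X=S\otimes F$ gives the isomorphism.

(3) Let $M=F/K$ with $F\in\cF$. The snake lemma gives an exact sequence $\Ker(L_K\to L_F)\to M\to S\otimes M=0$, whose first term is in $\cV$.
\end{proof}

\begin{prop}\label{prop:wide}
If $R\in\cF$ or $R$ is left artinian, then $\cF=\cW^{\perp_0}$, the category $\cW$ has the lifting property, and $\cW^\perp$ is the category of $S$-modules.
\end{prop}
\begin{proof}
We first show that $\cW$ generates $\bt=\cT\cap R\lmod$. If $R\in\cF$, this follows from Lemma~\ref{lem:V}(1) and (3).

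Let $R$ be left artinian. We use an argument familiar from brick labelling \cite{BCZ,AP}. The ideal $I=\Ker\lambda$ is the torsion part of $R$. For $M\in\bt$, the module $IM$ is generated by $I$, and $M/IM$ is generated by $\cW$ by Lemma~\ref{lem:V}. So $\bt$ is generated by $\cW$ and $I$. Suppose that $\cW$ does not generate $\bt$. By Zorn's lemma there is a torsion class $\bu$ maximal with $\cW\subseteq\bu\subseteq\bt$ and $I\notin\bu$. Then $\bt$ is generated by $\bu$ together with any one module of $\bt\setminus\bu$. Choose a nonzero $B\in\bt\cap\bu^{\perp_0}$ of minimal length. Its proper submodules lie in $\cF$.

We claim that every exact sequence $0\to S^+\to E\to B\to0$ splits. If $E\in\cF$, use Lemma~\ref{lem:basic}. Otherwise $E$ has a nonzero submodule $M\in\bt$, and $M\in\bu^{\perp_0}$ since $E\in\bu^{\perp_0}$. As $\bu$ and $B$ generate $\bt$, there is a nonzero map $B\to M$. The composite $B\to M\to B$ is nonzero because $S^+\in\cF$. Its image is torsion, so it is bijective. This proves the claim. Thus $\Tor_1(S,B)=0$, and $B\in\cW\subseteq\bu$ by Lemma~\ref{lem:basic}, a contradiction.

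Hence $\cF=\cW^{\perp_0}$. By Lemma~\ref{lem:V}, a module $F\in\cF$ lies in $\cW^\perp$ if and only if $L_F=0$, that is, $F$ is an $S$-module.

Finally, let $q:F\to F'$ be an epimorphism in $\cF$, and view $\xi\in\Ext^1(W,F')$ as a map $W\to L_{F'}$. The map $L_F\to L_{F'}$ is surjective, so there is a submodule $U\subseteq L_F$ in $\cW$ whose image contains $\xi(W)$. The pullback $W'=\Ker(W\oplus U\to L_{F'})$ is finitely generated and lies in $\cV$. The projection $g:W'\to W$ is surjective, and $\xi g$ lifts to $L_F$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:cosilt}
Let $C$ be a cosilting module over a left noetherian ring $R$. Assume that $C$ is cotilting or that $R$ is left artinian. The following are equivalent.
\begin{enumerate}
\item[(i)] $C$ is minimal.
\item[(ii)] $\Cogen C=\cW^{\perp_0}$ for a wide subcategory $\cW\subseteq R\lmod$ with the lifting property.
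\item[(iii)] $\Cogen C=\cW^{\perp_0}$ for a wide subcategory $\cW\subseteq R\lmod$ such that $\cW^\perp$ is bireflective.
\end{enumerate}
Thus $C\mapsto\alpha(\bt)$ is a bijection from the equivalence classes of minimal cotilting modules to the wide subcategories $\cW$ with the lifting property and $\Hom(\cW,R)=0$. If $R$ is left artinian, it is a bijection from the equivalence classes of minimal cosilting modules to all wide subcategories with the lifting property.
\end{thm}
\begin{proof}
Proposition~\ref{prop:wide} gives (i)$\Rightarrow$(ii), and Proposition~\ref{prop:biref} gives (ii)$\Rightarrow$(iii). Assume (iii), and let $\lambda$ be the ring epimorphism given by $\cW^\perp$. Then $\cF_\lambda=\cW^{\perp_0}$ by Lemma~\ref{lem:hull}, so $C$ is minimal by Lemma~\ref{lem:basic}. The bijections follow, since for every wide $\cW$ the class $\cW^{\perp_0}$ is cosilting and satisfies $\alpha(\bt)=\cW$.
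\end{proof}

\begin{rem}
The theorem decides minimality for every cosilting module $C$ over a left noetherian ring. Indeed, $C$ is cotilting over $R/\Ann C$ by \cite{ZW}. If $\Cogen C=\cF_\lambda$, then $S\in\Cogen C$, so $\lambda$ factors through $R/\Ann C$. By Lemma~\ref{lem:basic}, $C$ is therefore minimal over $R$ if and only if it is minimal over $R/\Ann C$.
\end{rem}

For $W\in R\lmod$, choose an exact sequence $0\to K\to P_1\to P_0\to W\to0$ with finitely generated projectives $P_0,P_1$. Write $\varepsilon_W\in\Ext^2(W,K)$ for its class.

\begin{lem}\label{lem:ext2}
Let $\cW\subseteq R\lmod$ be wide with $\Hom(\cW,R)=0$. Then $\cW$ has the lifting property if and only if for each $W\in\cW$ there is an epimorphism $g:W'\to W$ in $\cW$ with $g^*\varepsilon_W=0$, or equivalently, with $\Ext^2(g,-)=0$.
\end{lem}
\begin{proof}
The last two conditions agree, because every class in $\Ext^2(W,-)$ is a pushout of $\varepsilon_W$. They imply the lifting property, as the obstruction to lifting $\xi$ lies in $\Ext^2(W,\Ker q)$. Conversely, let $\Omega=\Ker(P_0\to W)$. Then $q:P_1\to\Omega$ is an epimorphism in $\cW^{\perp_0}$, and $\pm\varepsilon_W$ is the obstruction to lifting the class of $0\to\Omega\to P_0\to W\to0$.
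\end{proof}

Over a hereditary ring the lifting property is automatic, and one recovers the parametrization by wide subcategories in \cite[Theorem 2.12]{AC}. Lemma~\ref{lem:ext2} is a noncommutative counterpart of the description of flat epimorphisms by vanishing of higher local cohomology in \cite{AMSTV}.

\subsection{Minimal cotilting modules over artin algebras}

Let $\Lambda$ be an artin algebra and $\cW\subseteq\Lambda\lmod$ a wide subcategory. The direct limit closure $\varinjlim D\cW$ is a wide subcategory of the right modules \cite[Theorem A]{AS}. It is a locally finite Grothendieck category whose objects of finite length form $D\cW$, see \cite{CB}. For a simple object $B$ of $\cW$, let $E_B$ be the injective envelope of $DB$ in $\varinjlim D\cW$. We call $\widehat B=DE_B$ an \emph{adic module} of $\cW$. When $\cW$ is given by a tube over a tame hereditary algebra, $E_B$ and $\widehat B$ are the usual Pr\"ufer and adic modules. For a module $A$ of projective dimension at most one we write $\tau A=\Tor_1^\Lambda(D\Lambda,A)$, which extends the Auslander-Reiten translate.

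\begin{thm}\label{thm:adic}
A cotilting module $C$ over an artin algebra $\Lambda$ is minimal if and only if $\Cogen C=\cW^{\perp_0}$ for a wide subcategory $\cW$ whose adic modules have projective dimension at most one. In this case, if $\Lambda\to S$ is the associated ring epimorphism, $C$ is equivalent to
\[
DS\oplus\prod_B\tau\widehat B,
\]
where $B$ runs through the simple objects of $\cW$. If $C$ is large, then some $\tau\widehat B$ has infinite length.
\end{thm}
\begin{proof}
The injective dimension of $E_B$ equals the flat dimension of $\widehat B$, which is its projective dimension. For $N$ finitely generated, $\Ext^2(N,-)$ commutes with direct limits and $\Ext^2(N,DW)\cong\Ext^2(W,DN)$.

Suppose that all $E_B$ have injective dimension at most one, and let $W\in\cW$. The injective envelope of $DW$ in $\varinjlim D\cW$ is a finite sum of modules $E_B$, so the class $\varepsilon_W\in\Ext^2(DK,DW)$ vanishes in it. It therefore vanishes in a subobject $DW'\supseteq DW$ of finite length, and Lemma~\ref{lem:ext2} gives the lifting property.

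Conversely, assume the lifting property. A class in $\Ext^2(N,E_B)$, with $N$ finitely generated, comes from a subobject $V\subseteq E_B$ in $D\cW$. By Lemma~\ref{lem:ext2} it is killed by a monomorphism $V\to V'$ in $D\cW$. The inclusion $V\subseteq E_B$ extends to $V'$, so the class is zero. Hence $E_B$ has injective dimension at most one. Theorem~\ref{thm:cosilt} now gives the first assertion.

The exact functor $V\mapsto DV$ on $D\cW$ is represented by an injective object $E$ of $\varinjlim D\cW$. Counting socles, we have $E=\bigoplus_BE_B^{n_B}$ with $1\le n_B<\infty$. Let $V$ run through the subobjects of $E$ of finite length. For $W\in\cW$ there is a natural isomorphism
\[
\varinjlim\nolimits_V\Hom(DV,W)\cong\Hom(DW,E)\cong W,
\]
and it extends to direct limits of modules in $\cW$. Applying it to $S/\Lambda=L_\Lambda$ and using Lemma~\ref{lem:V}, we get isomorphisms of right modules
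\[
S/\Lambda\cong\varinjlim\nolimits_V\Ext^1(DV,\Lambda)\cong\Ext^1(D\Lambda,E)\cong\bigoplus\nolimits_B\Ext^1(D\Lambda,E_B)^{n_B}.
\]
Since $D\Ext^1(D\Lambda,E_B)\cong\tau\widehat B$ and $C$ is equivalent to $DS\oplus D(S/\Lambda)$, this proves the second assertion.

Suppose that all $\tau\widehat B$ have finite length. Then $S/\Lambda$ is a direct sum of indecomposable modules of finite length. They are summands of the tilting module $S\oplus S/\Lambda$, so only finitely many isomorphism classes occur. The tilting class $(S/\Lambda)^{\perp_1}$ is thus $Y^{\perp_1}$ for a partial tilting module $Y$ of finite length. By Bongartz completion it is the class of a tilting module of finite length, so $C$ is not large.
\end{proof}

In \cite{AC} every minimal tilting module is realized by a universal localization. This is special to the hereditary case. Tilting ring epimorphisms which are not universal localizations were known for commutative rings \cite{MS2}; here is a finite dimensional example.

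\begin{exmp}\label{ex:nonuniv}
Let $\Lambda$ be given over a field $k$ by the quiver $1\rightrightarrows2\rightrightarrows3$, with arrows $x,z:1\to2$ and $y,w:2\to3$, and the relation $yx=0$. We identify left modules with representations. The brick $W=(k,k,k)$ with $z=w=1$ and $x=y=0$ has a projective resolution
\[
0\to P_3\xrightarrow{(y,0)}P_2\oplus P_3\xrightarrow{(x,\,yz)}P_1\to W\to0 .
\]
Its extension closure $\cW$ is wide, and $\Hom(\cW,\Lambda)=0$. A module $X$ lies in $\cW^\perp=W^\perp$ if and only if
\[
(x,yz):X_1\longrightarrow\Ker(y:X_2\to X_3)\oplus X_3
\]
is bijective. This condition passes to kernels, products and coproducts. It forces $y$ to be surjective, so $\Ext^i(W,X)=0$ for all $i\geq 0$, and hence it also passes to cokernels. By Theorem~\ref{thm:cosilt} and Lemma~\ref{lem:dual}, $W^\perp$ defines an injective ring epimorphism $\lambda:\Lambda\to S$ such that $S\oplus S/\Lambda$ is a minimal tilting module. It is not an isomorphism, as $W\notin W^\perp$.

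We show that any map $\pi$ between finitely generated projectives which is inverted by $\lambda$ is an isomorphism. We may assume that $\pi$ is radical. Then $\Hom(\pi,X):\bigoplus X_i^{m_i}\to\bigoplus X_i^{n_i}$ is given by combinations of paths of positive length. It is bijective for the following two modules of $W^\perp$:
\[
\begin{aligned}
X'&=(k,k,k)&&\text{with } z=y=1,\ x=w=0,\\
X''&=(k[t],k[t],0)&&\text{with } x=1,\ z=t.
\end{aligned}
\]
From $X'$ we get $m_3=n_1=0$. From $X''$ we get $m_2=0$ and $m_1=n_2$, and counting dimensions for $X'$ gives $n_3=0$. So $\pi=xM+zN$ for square matrices $M,N$ over $k$. Now $X'$ shows that $\det N\ne0$, and $X''$ shows that $\det(M+tN)$ is constant. Hence $m_1=0$. Thus $\lambda$ is not a universal localization.
\end{exmp}

\section{Minimal silting modules over finite dimensional algebras}

In this section $\Lambda$ is a finite dimensional algebra over a field $k$, and $T$ is a silting module with respect to $\sigma$. We write $\cD=\Gen T$, $\cF=\Cogen DT$,
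\[
\bt=\{M\in\Lambda\lmod\mid T\otimes_\Lambda M=0\}\qquad\text{and}\qquad\cW=\alpha(\bt).
\]
Thus $\bt$ is the torsion class of the cosilting module $DT$.

\subsection{Approximations}

We regard maps between projectives as complexes in degrees $-1$ and $0$. For such a complex $\rho$ and a left module $M$, put $\rho(M)=\Ker(\rho\otimes_\Lambda M)$. This functor is left exact, and
\[
D\rho(M)\cong\Hom(\rho,DM[1]).
\]
Let $\rho\in\Add\sigma$. Then $\rho(-)$ vanishes on $\cF$, and $H^0(\rho)\otimes-$ vanishes on $\bt$. Hence for a map $g$ of left modules:
\begin{equation}\label{eq:exact}
\begin{array}{l}
\rho(g)\text{ is injective if }\Ker g\in\cF;\\
\rho(g)\text{ is surjective if $g$ is surjective and }\Ker g\in\bt.
\end{array}
\end{equation}
For a map $\pi$ between finitely generated projectives, let $M_\pi=\Coker\Hom(\pi,\Lambda)$. Then $\Hom(\pi,X[1])\cong X\otimes M_\pi$ and $\pi(M)\cong\Hom(M_\pi,M)$. Fix a set $\Sigma$ of such maps with $\cD=\cD_\Sigma$. All $M_\pi$ with $\pi\in\Sigma$ lie in $\bt$, so
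\begin{equation}\label{eq:D}
\cD=\{X\mid X\otimes M=0\text{ for all }M\in\bt\}.
\end{equation}

\begin{lem}\label{lem:approx}
Let $N$ be a right module and $f:\rho\to N[1]$ with $\rho\in\Add\sigma$. Assume that $h[1]f\ne0$ for every nonzero $h:N\to DM$ with $M\in\bt$. Then $f$ is a right $\Add\sigma$-approximation.
\end{lem}
\begin{proof}
Complete $f$ to a triangle $N\to Y\to\rho\to N[1]$. For $M\in\bt$ we have $\Hom(\rho,DM)=0$, so the assumption gives $\Hom(Y,DM)=0$. As $Y$ has no cohomology in positive degrees, this means $H^0(Y)\otimes M=0$. By \eqref{eq:D}, $H^0(Y)\in\cD$. Hence $\Hom(\rho',Y[1])\cong\Hom(\rho',H^0(Y)[1])=0$ for all $\rho'\in\Add\sigma$, and the claim follows.
\end{proof}

In the next two lemmas, $T$ is minimal and $\phi$ in \eqref{eq:tri} is left minimal. We put $E=\End\sigma_0$, so that $\sigma_0(M)$ is a left $E$-module.

\begin{lem}\label{lem:nak}
Let $0\neq M\in\bt$, and let $f_1,\dots,f_r$ be linear forms on $\sigma_0(M)$. Then there is a nonzero $g:M'\to M$ with $M'\in\bt$ such that all $f_i$ vanish on $\Img\sigma_0(g)$.
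\end{lem}
\begin{proof}
Suppose not. By Lemma~\ref{lem:approx}, the map $(f_i):\sigma_0^r\to DM[1]$ is a right $\Add\sigma$-approximation. Since $\Hom(\Lambda,DM[1])=0$, we can write $f_i=f_i'p$. So the right $\End\sigma_1$-module $V=\Hom(\sigma_1,DM[1])$ satisfies
\[
V=\sum\nolimits_i f_i'\,p\Hom(\sigma_1,\sigma_0).
\]
In particular $V$ is finitely generated. By minimality, the right ideal $p\Hom(\sigma_1,\sigma_0)$ lies in the Jacobson radical of $\End\sigma_1$. So $V=0$ by Nakayama's lemma. But $\Hom(\sigma_0,DM)=0$, so \eqref{eq:tri} embeds $DM\neq0$ in $V$, a contradiction.
\end{proof}

\begin{lem}\label{lem:cyclic}
For every left module $M$ and every $z\in\sigma_0(M)$ there is $g:M'\to M$ with $M'\in\bt$ and $\Img\sigma_0(g)=Ez$.
\end{lem}
\begin{proof}
We use the small object argument, as in \cite{ET}. Let $\theta_0=\Lambda$. Let $\theta_{n+1}$ be the cone of the sum of all chain maps $\kappa[-1]\to\theta_n$ with $\kappa\in\Sigma$, and call the new copies of the complexes $\kappa$ \emph{cells}. The union $\theta$ of the $\theta_n$ is a complex of projectives in degrees $-1,0$, and $H^0(\theta)\in\cD_\Sigma=\cD$. Each cell is attached to finitely many earlier cells. So $\theta$ is the directed union of subcomplexes $\pi$ consisting of $\Lambda$ and finitely many cells.

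For such a $\pi$ we have $\Hom(\pi,T[1])=0$, so $M_\pi\in\bt$. Moreover, every chain map $\pi\to\sigma_0$ extends to $\theta$. Indeed, it extends over one cell at a time, because $H^0(\sigma_0)\in\cD_\Sigma$.

In particular, $\phi$ extends to $r:\theta\to\sigma_0$. Since $\Hom(\sigma_1,\theta[1])=0$, the inclusion $\Lambda\to\theta$ has the form $i\phi$ with $i:\sigma_0\to\theta$. Then $ri$ is invertible by minimality, and after changing $r$ we may assume $ri=1$.

The element $i(z)\in\theta(M)$ lies in $\pi(M)\cong\Hom(M_\pi,M)$ for some $\pi:P\to Q$ as above. Let $g:M_\pi\to M$ be the corresponding map. Thus $i(z)=\pi(g)(\iota)$, where $\iota\in\pi(M_\pi)$ corresponds to the identity.

For any right module $X$, the space $X\otimes M_\pi$ is the cokernel of $\Hom(Q,X)\to\Hom(P,X)$. So an element of $\sigma_0(M_\pi)$ is represented by a map $P\to\sigma_0^{-1}$ whose composite with the differential factors through $\pi$. In other words, the elements of $\sigma_0(M_\pi)$ are precisely the $h(\iota)$ for chain maps $h:\pi\to\sigma_0$. Since these maps extend to $\theta$, we conclude that
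\[
\Img\sigma_0(g)=\{h(i(z))\mid h:\theta\to\sigma_0\}.
\]
This set equals $Ez$, because $ri=1$.
\end{proof}

We also need a fact from linear algebra.

\begin{lem}\label{lem:linear}
Let $Z$ be a module over a $k$-algebra $E$, and assume that all nonzero submodules of $Z$ have the same dimension $\kappa$ as $Z$. Then there are finitely many linear forms on $Z$ whose common kernel contains no nonzero submodule.
\end{lem}
\begin{proof}
This is clear if $\kappa$ is finite. Otherwise, write $Z$ as a union of finite dimensional subspaces $V_\beta$, $\beta<\kappa$. We define one linear form $f$ by transfinite recursion on a growing subspace $U$. Each step will add only finitely many dimensions, so $\dim U<\kappa$ during the recursion.

At step $\beta$ we construct $a_1,\dots,a_m\in E$ such that $a_jV_\beta\subseteq U$ and the forms $v\mapsto f(a_jv)$ have no common nonzero zero on $V_\beta$. Suppose that $a_1,\dots,a_j$ are chosen and that $v\ne0$ is a common zero. As $\dim Ev=\kappa$, there is $a_{j+1}$ with $a_{j+1}v\notin U$. Replace $U$ by $U+a_{j+1}V_\beta$ and extend $f$ so that $f(a_{j+1}v)=1$. The space of common zeros has become smaller, so the step ends after finitely many repetitions.

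Finally extend $f$ to $Z$. Then $f(Ev)\neq0$ for every $v\ne0$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:silt}
A silting module $T$ over a finite dimensional algebra is minimal if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] The torsion class $\bt$ is generated by $\cW=\alpha(\bt)$.
\item[(b)] There is $\rho\in\Add\sigma$ such that $\dim_k\rho(B)=\dim_kB$ for every simple object $B$ of $\cW$, and every endomorphism of $\rho$ which induces the identity on all $\rho(B)$ is invertible.
\end{enumerate}
\end{thm}

For a tilting module, $\rho$ is a module in $\Add T$ and $\rho(B)=\Tor_1^\Lambda(\rho,B)$.

\begin{proof}
{\bf Step 1.} \emph{If $T$ is minimal, then} (a) \emph{holds.}
Otherwise $\bt\cap\cW^{\perp_0}$ contains nonzero modules. Choose one, say $M$, for which the cardinal $\kappa=\dim\sigma_0(M)$ is least.

We have $\kappa>0$. Indeed, suppose that $\sigma_0(M)=0$, and let $g:M'\to M$ with $M'\in\bt$. Then $\sigma_0(\Img g)=0$, so $H^0(\sigma_0)\otimes\Ker g$ embeds in $H^0(\sigma_0)\otimes M'=0$. Since $H^0(\sigma_0)$ generates $\cD$, we get $\Ker g\in\bt$. Thus $M\in\cW$, which is impossible.

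Next, let $g:M'\to M$ be nonzero with $M'\in\bt$. Let $M''$ be the quotient of $M'$ by the torsion part of $\Ker g$. It is a nonzero module in $\bt$. The induced map $M''\to M$ has its kernel in $\cF$, so $M''\in\cW^{\perp_0}$. By \eqref{eq:exact} we have $\Img\sigma_0(g)\cong\sigma_0(M'')$. The choice of $M$ shows that $\Img\sigma_0(g)$ has dimension $\kappa$.

By Lemma~\ref{lem:cyclic}, every nonzero $E$-submodule of $\sigma_0(M)$ therefore has dimension $\kappa$. Take linear forms as in Lemma~\ref{lem:linear}. By Lemma~\ref{lem:nak}, they all vanish on $\Img\sigma_0(g)$ for some nonzero $g$. This is a nonzero $E$-submodule, a contradiction.

\smallskip
{\bf Step 2.} A morphism $f:\rho\to\Lambda[1]$ with $\rho\in\Add\sigma$ induces natural maps $f_M:\rho(M)\to M$. \emph{If} (a) \emph{holds and $f_B$ is surjective for all simple objects $B$ of $\cW$, then $f$ is a right $\Add\sigma$-approximation.}

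Surjectivity of $f_M$ passes to quotients of $M$. By \eqref{eq:exact} it also passes to extensions in $\bt$. So by (a) it holds for all $M\in\bt$. A map $h:\Lambda\to DM$ is a linear form on $M$, and $h[1]f$ corresponds to $h\circ f_M$. Hence Lemma~\ref{lem:approx} applies.

\smallskip
{\bf Step 3.} \emph{If $T$ is minimal, then} (b) \emph{holds with $\rho=\sigma_1$.}
Let $B$ be simple in $\cW$. Every nonzero $g:M'\to B$ with $M'\in\bt$ is surjective with kernel in $\bt$, so $\sigma_0(g)$ is surjective. Lemma~\ref{lem:nak} forces $\sigma_0(B)=0$. The triangle \eqref{eq:tri} then shows that $\delta_B:\sigma_1(B)\to B$ is bijective.

Let $u\in\End\sigma_1$ induce the identity on all $\sigma_1(B)$. By Step 2, $\delta u$ is a right approximation, so $\delta uv=\delta$ for some $v$. As $\delta$ is right minimal, $uv$ is invertible. Since $\delta_B$ is bijective, $v$ also induces the identity on all $\sigma_1(B)$. The same argument shows that $v$ has a right inverse. So $v$ is invertible, and hence so is $u$.

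\smallskip
{\bf Step 4.} \emph{Conditions} (a) \emph{and} (b) \emph{imply that $T$ is minimal.}
Let $\Delta_B$ be the division ring $\End B$. Identifying $DB$ with $\Hom(B,D\Lambda)$, consider the evaluation map
\[
e:\bigoplus\nolimits_BDB\otimes_{\Delta_B}B\longrightarrow D\Lambda.
\]
For each simple object $B$ of $\cW$ the map $\Hom(B,e)$ is bijective. So $\Ker e\in\cW^{\perp_0}=\cF$, and $\rho(e)$ is injective by \eqref{eq:exact}. Its dual is the map
\[
\Hom(\rho,\Lambda[1])\longrightarrow\prod\nolimits_B\Hom_{\Delta_B}(\rho(B),B),\qquad f\mapsto(f_B),
\]
which is therefore surjective. By the dimension condition in (b), we can choose $f$ with all $f_B$ bijective. Then $f$ is a right approximation by Step 2, and it is right minimal by the second condition in (b). Consequently, the triangle $\Lambda\to\rho_0\to\rho\xrightarrow{f}\Lambda[1]$ is a direct summand of any triangle \eqref{eq:tri}. So $\rho_0\in\Add\sigma$, and $\Lambda\to\rho_0$ is a minimal left $\Add\sigma$-approximation.
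\end{proof}

The existence of non-minimal cosilting modules over $\tau$-tilting infinite algebras is shown in \cite[Section 5]{AS}. By Lemma~\ref{lem:dual}, the next result is stronger.

\begin{cor}
A finite dimensional algebra is $\tau$-tilting finite if and only if all its silting modules are minimal.
\end{cor}
\begin{proof}
Over a $\tau$-tilting finite algebra, every silting module is equivalent to a finite dimensional one, hence minimal \cite{AMV4,Se}. Over a $\tau$-tilting infinite algebra, there is a nonzero torsion class $\bt$ with no lower cover in the lattice of torsion classes; see \cite{Se} and \cite[Section 5]{AS}. The simple objects of $\alpha(\bt)$ label the lower covers of $\bt$ by \cite{BCZ,AP}, so $\alpha(\bt)=0$. The corresponding silting module is not minimal by Theorem~\ref{thm:silt}.
\end{proof}

The numbers $\dim_kB$ in condition (b) change under Morita equivalence. The following example shows that this dependence is real. The algebra is obtained by adding a vertex to one considered by Asai in \cite{As}.

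\begin{exmp}\label{ex:morita}
Let $\Lambda$ be the gentle algebra with arrows $a,b:1\to2$, $c:2\to3$, $d:2\to4$ and relations $ac=0=bd$. Here paths are written from left to right, and representations are right modules. Let $A$ be the semilocalization of $k[t]$ at the primes $t$ and $1-t$. Consider
\[
N=\big(A,\ A,\ A/tA,\ A/(1-t)A\big),
\]
where $a$ acts as $t$, $b$ acts as $1-t$, and $c,d$ are the projections. There is a projective resolution
\[
0\to A\otimes_kP_2\to A\otimes_kP_1\to N\to0,\qquad u\otimes e_2\mapsto(1-t)u\otimes a-tu\otimes b .
\]
Applying $\Hom(-,N^{(I)})$ yields the endomorphism $\varphi\mapsto t\varphi-\varphi t$ of $\Hom_k(A,A^{(I)})$, which computes $\Ext^*_{k[t]}(A,A^{(I)})$. Hence $\Hom(N,N^{(I)})=A^{(I)}$ and $\Ext^1(N,N^{(I)})=0$.

It follows that the maps $P_1\to N$, $P_2\to N$ and $P_3\oplus P_4\to N$ sending the generators to $1$ are left $\Add N$-approximations. Together they give an injective approximation $\Lambda\to N^3$, so $T=N\oplus N^3/\Lambda$ is a tilting module with $\Gen T=\Gen N$. An endomorphism of $N^3$ fixing $\Lambda$ is a matrix over $A$ congruent to the identity modulo the radical $t(1-t)A$. It is invertible, so $T$ is minimal.

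Now let $Q=\Lambda\oplus P_3$, and let $T'=\Hom(Q,T)$ be the corresponding tilting module over the Morita equivalent algebra $\Lambda'=\End Q$. If $T'$ were minimal, then $Q$ would have a minimal left $\Add T$-approximation. This would be a summand of the evident approximation $Q\to N^4$. As finitely generated projective $A$-modules are free, it would have the form $Q\to N^m$. Applying $\Hom(-,N)$ would then give a projective cover of $A$-modules
\[
A^m\longrightarrow\Hom(Q,N)=A^2\oplus(A/tA)^2\oplus A/(1-t)A .
\]
Reducing modulo $t$ gives $m=4$, while reducing modulo $1-t$ gives $m=3$. So $T'$ is not minimal.

By Theorem~\ref{thm:silt}, the torsion class of $T$ is widely generated, and hence so is that of $T'$. Thus (a) alone does not imply minimality. Moreover, arising from a ring epimorphism is a Morita invariant, by Theorem~\ref{thm:cosilt} and Lemma~\ref{lem:dual}, and it implies minimality. So the minimal tilting module $T$ does not arise from a ring epimorphism.
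\end{exmp}

\section{Ascent of minimality}

Let $R\to A$ be a ring homomorphism, and let $C$ be a cosilting $R$-module with respect to $\omega$. Breaz proved that $\Hom_R(A,C)$ is a cosilting $A$-module with respect to $\Hom_R(A,\omega)$ if and only if it lies in $\Cogen C$ as an $R$-module \cite[Remark 2.3]{Br}. Together with Lemma~\ref{lem:basic}, this removes the hypotheses in \cite[Proposition 4.10, Corollaries 4.11 and 4.12]{AC}.

\begin{thm}\label{thm:ascent}
Let $R$ be a commutative ring and $A$ an $R$-algebra, not necessarily commutative. If $C$ is a minimal cosilting $R$-module with ring epimorphism $\lambda:R\to S$, then $\Hom_R(A,C)$ is a minimal cosilting $A$-module with ring epimorphism $\mu:A\to S\otimes_RA$.
\end{thm}
\begin{proof}
The ring $S$ is commutative \cite{Si}. The map $\mu$ is a ring epimorphism, since
\[
(S\otimes_RA)\otimes_A(S\otimes_RA)\cong S\otimes_RS\otimes_RA\cong S\otimes_RA.
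\]
A surjection $R^{(I)}\to A$ embeds $\Hom_R(A,C)$ in $C^I$ as an $R$-module. So $\Hom_R(A,C)$ is cosilting with respect to $\Hom_R(A,\omega)$. By adjunction, its cosilting class consists of the $A$-modules $M$ which lie in $\cC_\omega=\cF_\lambda$ as $R$-modules. Since $(S\otimes_RA)\otimes_AM\cong S\otimes_RM$, this class is $\cF_\mu$. Now apply Lemma~\ref{lem:basic}.
\end{proof}

\end{document}
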